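\documentclass[aps,notitlepage,amsmath,amssymb,amsfonts]{revtex4-1}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Exact Friction and Momentum Diffusion of a Polarizable Particle in Hyperbolic Motion in Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the mean force on a polarizable particle on an arbitrary worldline in 2D scalar QED. For hyperbolic motion we obtain the friction and the force fluctuations at all frequencies and to all orders in the coupling. They obey the fluctuation-dissipation relation at the Davies-Unruh temperature, but they differ from their blackbody values because the internal energy of the particle has a fluctuating weight. We prove that the friction and diffusion coefficients are always more than three times the blackbody ones. The ratio tends to $7/2$ at small acceleration and diverges for a narrow resonance. In the resulting Langevin equation a heavy particle under a constant force never reaches equipartition: its rapidity diffuses without damping. Thermal equilibrium is reached if and only if the particle is confined with a stiffness above a threshold, which we find explicitly. We also obtain the decoherence rate for a superposition of two hyperbolic worldlines at any separation, in two and in four dimensions.
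\end{abstract}
\maketitle

\section{Introduction}

Does the center of mass of a uniformly accelerated particle come to equilibrium with the vacuum? Its internal state does, at the temperature $T=a/2\pi$, where $a$ is the acceleration \cite{du}. (We set $\hbar=c=k_B=1$.) Sinha and Milonni \cite{sm} studied the center of mass in the 2D scalar QED model \cite{raine} by the method of Einstein and Hopf \cite{eh}. They calculated the fluctuations of the radiation pressure on a hyperbolic worldline and obtained a frictional force from a heuristic Doppler-shift argument. Both have their blackbody values, and they balance if equipartition is assumed. More recently Jakubec et al.\ \cite{jak} derived a Born--Markov master equation for a 4D version of the model, assuming small displacements and fast internal dynamics. They identified a second source of decoherence, the time-dilation coupling of Pikovski et al.\ \cite{pik}. Hsiang and Hu \cite{hh} have shown, for a classical field, that the internal energy must be included in the mass if spurious drag forces are to be avoided. Recoil \cite{par} and drag \cite{kp} have also been studied perturbatively for two-level detectors. For motion transverse to the acceleration, Iso et al.\ \cite{iso} found equipartition for a point charge, while Stargen and Sudhir \cite{ss} argued against thermalization for an atom.

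Here we treat the motion along the acceleration in the model of Ref.~\cite{sm}, without a weak-coupling or Markov approximation and without assuming equipartition. Our method extends to accelerated worldlines the scattering approach of Jaekel and Reynaud \cite{jr1,jr2} for mirrors nearly at rest; such mirrors with an internal oscillator are treated in Refs.~\cite{wu}. We find that the coefficients of Ref.~\cite{sm} are exactly the radiation-pressure parts of the friction and diffusion, and that these parts are always less than one third of the whole. We also find that the friction responds only to changes in the proper acceleration. It therefore cannot produce equilibrium under a constant force, although it does so in a sufficiently stiff trap.

Section \ref{sec:eom} gives the equations of motion. We derive the frictional force in Section \ref{sec:friction} and the momentum fluctuations in Section \ref{sec:fluct}, and use them in Section \ref{sec:equil} to decide when there is thermal equilibrium. In Section \ref{sec:decoh} we calculate the decoherence rate at finite separation, which gives an independent check of the diffusion constant. Section \ref{sec:summary} is a summary, and two mathematical steps are left to the appendices.

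\section{Action and Equations of Motion}\label{sec:eom}

The particle has bare mass $M_0$ and carries an oscillator of mass $m$, charge $e$ and frequency $\om_0>0$. In terms of the oscillator coordinate $x$ and the field $\phi$ of Ref.~\cite{sm} we define $Q=\sqrt{m}\,x$, $\varphi=\phi/\sqrt{4\pi}$ and $\beta=\pi e^2/m$. The covariant action is
\begin{equation}
I=\frac12\int dt\,dy\,\big[(\partial_t\varphi)^2-(\partial_y\varphi)^2\big]
+\int d\tau\Big[-M_0+\frac12(\dot Q^2-\om_0^2Q^2)+2\sqrt\beta\,\dot Q\varphi\Big],
\end{equation}
where a dot denotes a derivative with respect to the proper time $\tau$. We describe the worldline by $z_\pm(\tau)=t\pm y$. Then $\dot z_\pm=e^{\pm\theta}$, where $\theta$ is the rapidity, and the proper acceleration is $A=\dot\theta$. We assume that the worldline is smooth, with $A$ and $\dot A$ bounded.

The source-free field is $\varphi_0=f_+(t+y)+f_-(t-y)$, and we define the incident amplitudes $J_\pm(\tau)=df_\pm(z_\pm(\tau))/d\tau$. The retarded Green function equals $1/2$ inside the future light cone, so the source field is $\sqrt\beta\,Q$ evaluated at the retarded time. The outgoing amplitudes are therefore $J_\pm^\out=J_\pm+\sqrt\beta\,\dot Q$, and on every worldline
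\begin{equation}
\ddot Q+2\beta\dot Q+\om_0^2Q=-2\sqrt\beta\,(J_++J_-).
\label{osc}
\end{equation}
Once transients have died out,
\begin{equation}
Q(\tau)=-2\sqrt\beta\int_0^\infty d\sigma\,g(\sigma)\,[J_+(\tau-\sigma)+J_-(\tau-\sigma)].
\label{Qsol}
\end{equation}
Here $g$ is the retarded Green function of the damped oscillator. It has $g(0)=0$, and both $g$ and $\dot g$ are $O(e^{-\kappa\sigma})$ for some $\kappa>0$.

The coupling term has the form $\int\varphi\,dQ$. It does not involve the metric and adds nothing to the stress tensor. The rest mass of the particle is thus $M_0+E$ (cf.\ Ref.~\cite{hh}), with
\begin{equation}
E=\tfrac12(\dot Q^2+\om_0^2Q^2).
\end{equation}
In the instantaneous rest frame the wave $f_\pm$ carries energy, and momentum in the $\mp y$ direction, at the rate $J_\pm^2$. Energy conservation, $\dot E=\sum_\pm[J_\pm^2-(J_\pm^\out)^2]$, follows from (\ref{osc}). Momentum conservation in the presence of an applied force $F$ gives
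\begin{align}
(M_0+E)A&=F+R,\label{eom}\\
R&=[J_-^2-(J_-^\out)^2]-[J_+^2-(J_+^\out)^2]=2\sqrt\beta\,\dot Q\,(J_+-J_-).\label{R}
\end{align}
The radiation pressure $R$ is the force $e\dot x\,\partial\phi_0/\partial y$ of Ref.~\cite{sm}, evaluated in the rest frame. The weight $EA$ of the internal energy is absent there. Until Section \ref{sec:equil} we prescribe the worldline, so that (\ref{eom}) gives the force $F$ needed to maintain it.

It is convenient to use the even and odd amplitudes $J_{e,o}=(J_+\pm J_-)/\sqrt2$, and to write $J(\tau)=\int(d\om/2\pi)J(\om)e^{-i\om\tau}$. Only $J_e$ is scattered. With $d(\om)=\om_0^2-\om^2-2i\beta\om$, Eq.~(\ref{osc}) gives $Q(\om)=-\sqrt{8\beta}\,J_e(\om)/d(\om)$ and
\begin{equation}
J_e^\out(\om)=s(\om)J_e(\om),\qquad s(\om)=\frac{d(-\om)}{d(\om)}=e^{2i\delta(\om)}.
\end{equation}
The phase shift $\delta$ is odd in $\om$. In terms of the polarizability $\alpha(\om)=(e^2/m)/d(\om)$,
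\begin{equation}
\sin\delta=2\pi\om|\alpha(\om)|,\qquad
\delta'\equiv\frac{d\delta}{d\om}=\frac{2\beta(\om^2+\om_0^2)}{|d(\om)|^2}.
\label{phase}
\end{equation}
The two operators in (\ref{eom}) become
\begin{equation}
R=2(J_e^\out-J_e)J_o,\qquad
E=\int\frac{d\om_1d\om_2}{(2\pi)^2}\,w(\om_1,\om_2)J_e(\om_1)J_e(\om_2)e^{-i(\om_1+\om_2)\tau},
\label{RE}
\end{equation}
where
\begin{equation}
w(\om_1,\om_2)=\frac{4\beta(\om_0^2-\om_1\om_2)}{d(\om_1)d(\om_2)}
=i\,\frac{1-s(\om_1)s(\om_2)}{\om_1+\om_2},\qquad w(\om,-\om)=2\delta'(\om).
\label{w}
\end{equation}

\section{Frictional Force}\label{sec:friction}

\subsection{Arbitrary motion}

In the Minkowski vacuum $\la J_+J_-\ra=0$ and
\begin{equation}
\la J_\pm(\tau)J_\pm(\tau')\ra=-\frac{\dot z_\pm(\tau)\dot z_\pm(\tau')}{4\pi[z_\pm(\tau)-z_\pm(\tau')-i0]^2}
=-\frac{1}{4\pi(\tau-\tau'-i0)^2}+W_\pm(\tau,\tau'),
\label{corr}
\end{equation}
with
\begin{equation}
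W_\pm(\tau,\tau')=\frac1{4\pi}\left\{\frac1{(\tau-\tau')^2}
-\frac{e^{\pm[\theta(\tau)+\theta(\tau')]}}{\big[\int_{\tau'}^{\tau}du\,e^{\pm\theta(u)}\big]^2}\right\}.
\label{W}
\end{equation}
The functions $W_\pm$ are real, symmetric and bounded, and $W_\pm(\tau,\tau)=(A^2\mp2\dot A)/48\pi$. It follows that $J_+$ and $J_-$ have the same commutator function. Hence $J_e$ commutes with $J_o$, and $R$ has no ordering ambiguity.

The singular term on the right of (\ref{corr}) cancels from $\la R\ra$. To $\la E\ra$ it contributes a logarithmically divergent constant, the same on every worldline, which we combine with $M_0$ to form the observed mass $M$. Calling the remainder $\cE$, we obtain from (\ref{Qsol})--(\ref{R})
\begin{align}
\la F\ra&=(M+\cE)A-\la R\ra,\label{mean}\\
\la R(\tau)\ra&=4\beta\int_0^\infty d\sigma\,\dot g(\sigma)\,[W_--W_+](\tau,\tau-\sigma),\label{meanR}\\
\cE(\tau)&=2\beta\int_0^\infty\! d\sigma\int_0^\infty\! d\sigma'\,
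[\dot g(\sigma)\dot g(\sigma')+\om_0^2g(\sigma)g(\sigma')]\,[W_++W_-](\tau-\sigma,\tau-\sigma').\label{meanE}
\end{align}
These expressions are finite and exact. A constant added to $\theta$ drops out of (\ref{W}), so the mean force depends only on the history of the proper acceleration. As a check, for a perfect mirror ($\om_0\to0$, $\beta\to\infty$) the function $2\beta\dot g$ becomes a unit weight at $\sigma=0$, and (\ref{meanR}) reduces to the known force $\dot A/6\pi$ \cite{fd}.

For $A=a>0$ both correlation functions (\ref{corr}) equal $-a^2/\{16\pi\sinh^2[a(\tau-\tau'-i0)/2]\}$. Their Fourier transform is thermal:
\begin{equation}
\la J_\pm(\om)J_\pm(\om')\ra=2\pi\delta_{\rm D}(\om+\om')S_J(\om),\qquad
S_J(\om)=\frac\om2[n(\om)+1],\qquad n(\om)=\frac1{e^{\om/T}-1},
\label{SJ}
\end{equation}
for either sign of $\om$, with $\delta_{\rm D}$ the Dirac delta function. Since $W_+=W_-$ we have $\la R\ra=0$, and (\ref{RE}) and (\ref{w}) give
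\begin{equation}
\la F\ra=a\,[M+\cE(T)],\qquad \cE(T)=\frac1\pi\int_0^\infty d\om\,\om\,\delta'(\om)\,n(\om).
\label{static}
\end{equation}
This holds on every hyperbola of acceleration $a$, including one that crosses a given hyperbola with relative velocity $v$. The friction therefore cannot in general be a force proportional to the velocity relative to the accelerated frame.

\subsection{Nearly hyperbolic motion}

Let $z^0_\pm(\tau)=\pm e^{\pm a\tau}/a$, and consider the worldline $z_\pm(\tau)=z^0_\pm(\tau+\epsilon_\pm(\tau))$ with $\epsilon_\pm=\lambda\pm\xi$ small. Here $\lambda$ is the displacement along the hyperbola and $\xi$ is the displacement normal to it. To first order, the conditions $\dot z_\pm=e^{\pm\theta}$ give $\theta_1=a\epsilon_\pm\pm\dot\epsilon_\pm$ for the change in rapidity. Thus
\begin{equation}
\dot\lambda=-a\xi,\qquad \theta_1=\dot\xi+a\lambda,\qquad A_1\equiv A-a=\ddot\xi-a^2\xi.
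\label{kin}
\end{equation}
The incident amplitudes change by $d(\epsilon_\pm J_\pm)/d\tau$. For a displacement $\epsilon_\pm e^{-i\Om\tau}$ the change in $J_\pm(\om)$ is $-i\om\epsilon_\pm J_\pm(\om-\Om)$. The change in $\la J_\pm(\om_1)J_\pm(\om_2)\ra$ is then $-i\epsilon_\pm\rho\times2\pi\delta_{\rm D}(\om_1+\om_2-\Om)$, where
\begin{equation}
\rho=\om_1S_J(-\om_2)+\om_2S_J(\om_1)=\tfrac12\om_1\om_2\,[n(\om_1)+n(\om_2)+1].
\label{rho}
\end{equation}
At fixed $\Om$ this is a smooth function of $\om_1$ that decays exponentially. The corresponding changes in $\la J_eJ_o\ra$ and $\la J_eJ_e\ra$ have $\epsilon_\pm$ replaced by $\xi$ and by $\lambda=a\xi/i\Om$, respectively.

Inserting these in (\ref{RE}) and using (\ref{w}), we find that $\la R\ra-a\cE$ changes by $\chi(\Om)\xi$, with
\begin{equation}
\chi(\Om)=i\int_{-\infty}^\infty\frac{d\om_1}{2\pi}\,\rho\,
\Big\{2[1-s(\om_1)]+\frac{a^2}{\Om^2}[1-s(\om_1)s(\om_2)]\Big\},\qquad \om_2=\Om-\om_1.
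\label{chi}
\end{equation}
The first term is the susceptibility of a mirror at rest in a thermal field \cite{jr1}. The second is due to the weight of the internal energy. For small $\Om$ we have $\rho\simeq(\Om/2T)\,\om_1^2n(n+1)$, so that
\begin{equation}
\chi(\Om)=a^2TC+i\gamma\Om+O(\Om^2),\qquad
\gamma=\frac{2}{\pi T}\int_0^\infty d\om\,\om^2n(n+1)\Big[\sin^2\delta+\frac{a^2}2\delta'^2\Big],
\label{gamma}
\end{equation}
where $C=d\cE/dT$ is the heat capacity of the oscillator. A particle that is moved slowly back and forth in the accelerated frame feels the frictional force $-\gamma\dot\xi$.

Since $A_1=-(\Om^2+a^2)\xi$, the linearized form of (\ref{mean}) is
\begin{equation}
\la F_1\ra=\cM(\Om)A_1,\qquad \cM(\Om)=M+\cE(T)+\frac{\chi(\Om)}{\Om^2+a^2},\qquad \cM(0)=M+\cE+TC,
\label{M}
\end{equation}
where $F_1$ is the change in the applied force. We show in Appendix A that the effective mass $\cM$ is analytic for $\im\Om>-\kappa$. In particular it has no pole at $\Om=ia$, which means that
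\begin{equation}
\chi(ia)=0.
\label{zero}
\end{equation}
The reason is that $\xi\propto e^{a\tau}$ is a rigid translation of the hyperbola. We also show there that, for $\im\Om>0$,
\begin{equation}
\cM(\Om)=M_\infty+\frac2\pi\int_0^\infty d\nu\,\frac{\nu\,\im\chi(\nu)}{(\nu^2+a^2)(\nu^2-\Om^2)},\qquad
M_\infty=M+\cE-\frac\beta\pi.
\label{KK}
\end{equation}

\section{Momentum Fluctuations}\label{sec:fluct}

According to (\ref{eom}), the fluctuating force on a particle in hyperbolic motion is
\begin{equation}
\cN=R-a(E-\la E\ra).
\end{equation}
On the hyperbola $J_e$ and $J_o$ are independent Gaussian fields, each with the spectrum $S_J$. Since $R$ is odd in $J_o$ and $E$ does not contain $J_o$, the two parts of $\cN$ are uncorrelated. Wick's theorem applied to (\ref{RE}) gives
\begin{equation}
S_\cN(\Om)\equiv\int d\tau\,e^{i\Om\tau}\la\cN(\tau)\cN(0)\ra
=\int_{-\infty}^\infty\frac{d\om_1}{2\pi}\,S_J(\om_1)S_J(\om_2)\Big[4|1-s(\om_1)|^2+2a^2|w(\om_1,\om_2)|^2\Big],
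\label{SN}
\end{equation}
again with $\om_2=\Om-\om_1$. From (\ref{SJ}) and (\ref{rho}), $S_J(\om_1)S_J(\om_2)=\frac12\rho\,[n(\Om)+1]$. Also $|1-u|^2=2\,\mathrm{Re}(1-u)$ whenever $|u|=1$. Comparison with (\ref{chi}) therefore yields
\begin{equation}
S_\cN(\Om)=2[n(\Om)+1]\,\im\chi(\Om).
\label{fdt}
\end{equation}
This is the fluctuation-dissipation relation at the Davies-Unruh temperature, for every frequency and coupling, with the two sides calculated separately. Since (\ref{SN}) is positive, $\Om\,\im\chi(\Om)>0$ for real $\Om\neq0$.

The impulse delivered over a long proper time $\tau$ has variance $2D\tau$, with $D=S_\cN(0)/2=\gamma T$. (The ends of the interval are understood to be smoothed over a fixed time.) Explicitly, $D=D_R+D_E$, where
\begin{align}
D_R&=\frac2\pi\int_0^\infty d\om\,\om^2n(n+1)\sin^2\delta=8\pi\int_0^\infty d\om\,\om^4|\alpha(\om)|^2\,n(n+1),\label{DR}\\
D_E&=\frac{a^2}\pi\int_0^\infty d\om\,\om^2n(n+1)\,\delta'^2.\label{DE}
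\end{align}
The momentum variance and the frictional force of Ref.~\cite{sm} are $2D_R\tau$ and $-(D_R/T)v$. They are the complete results for an unaccelerated particle in blackbody radiation.

The factor $a^2$ might suggest that $D_E$ is a small relativistic correction. But the thermal frequencies are themselves of order $a$, and we prove in Appendix B that for all positive $a$, $\om_0$ and $\beta$,
\begin{equation}
D\ \ge\ \Big(1+\frac{5\pi^2}{24}\Big)D_R\ >\ 3D_R.
\label{bound}
\end{equation}
The same inequality holds for the friction coefficient $\gamma=D/T$.

Two limits are simple. For $a\to0$ at fixed $\om_0$ and $\beta$ we may put $\delta=2\beta\om/\om_0^2$. The integrals $\int_0^\infty dx\,x^2/\sinh^2x=\pi^2/6$ and $\int_0^\infty dx\,x^4/\sinh^2x=\pi^4/30$ then give
\begin{equation}
D/D_R\to7/2,
\end{equation}
so the constant in (\ref{bound}) cannot be raised above $7/2$. For $\beta\to0$ at fixed $\om_0$ and $a$ the resonance dominates. There $\sin^2\delta\simeq\beta\delta'\simeq\beta^2/[(\om-\om_0)^2+\beta^2]$, and
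\begin{equation}
D_R\simeq2\beta\,\om_0^2n_0(n_0+1),\qquad D_E\simeq\frac{a^2}{2\beta}\,\om_0^2n_0(n_0+1),\qquad n_0=n(\om_0).
\end{equation}
In this limit $D_E$ is the variance of the weight, $a^2\om_0^2n_0(n_0+1)$, times the lifetime $1/2\beta$ of an excitation. It exceeds $D_R$ by the factor $a^2/4\beta^2$.

\section{Hyperbolic Motion and Thermal Equilibrium}\label{sec:equil}

We now let the center of mass respond to $\cN$. We keep the mean force to first order in the deviation from hyperbolic motion and the noise to zeroth order, which gives the linear quantum Langevin equation \cite{flo}
\begin{equation}
\cM(\Om)A_1(\Om)=F_1(\Om)+\cN(\Om).
\label{lang}
\end{equation}
This is the usual approximation for Brownian motion, appropriate when $M$ is large compared with $a$, $\om_0$ and $\beta$. The results of this section are consequences of (\ref{lang}), and we assume in particular that $M_\infty>0$.

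Equation (\ref{KK}) then shows that $\cM$ has no zeros for $\im\Om\ge0$. Indeed $\im\cM\ne0$ off the imaginary axis, and $\cM>M_\infty$ on it. This is the passivity argument of Ref.~\cite{jr2}, and it excludes runaway solutions for the proper acceleration.

\subsection{Constant force}

For $F_1=0$ we have $A_1=\cN/\cM$, which is a stationary process. Only $A_1$ needs to remain small here, and not $\xi$, because the correlation functions (\ref{corr}) depend on the worldline only through $A$. The change in $\theta_1$ over a time $\tau$ is the integral of $A_1$. For large $\tau$ its variance is $\tau$ times the spectrum of $A_1$ at zero frequency:
\begin{equation}
\big\la[\theta_1(\tau)-\theta_1(0)]^2\big\ra\simeq\frac{2D\tau}{(M+\cE+TC)^2}.
\label{rap}
\end{equation}
The friction is fully included in this result, and yet the variance does not saturate at times of order $M/\gamma$. Similarly, an impulse $P$ changes the mean rapidity permanently by $P/\cM(0)$.

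The velocity $\dot\xi$ relative to the original accelerated frame does not equilibrate either. By (\ref{kin}) it contains a term growing as $e^{a\tau}$, and by (\ref{zero}) the friction leaves the growth rate exactly equal to $a$. There is thus no equipartition under a constant force. Note that the Markovian form (\ref{gamma}), truncated at first order in $\Om$, does not in general satisfy (\ref{zero}), so the full frequency dependence is needed here.

\subsection{Confining force}

Suppose instead that the applied force depends on position in the accelerated frame, with $F_1=-K\xi$. Then
\begin{equation}
\xi(\Om)=G(\Om)\cN(\Om),\qquad G(\Om)=\frac1{K-(\Om^2+a^2)\cM(\Om)}.
\end{equation}
To locate the poles of $G$ we use (\ref{KK}) and the identity
\begin{equation}
\frac{\Om^2+a^2}{\nu^2-\Om^2}=\frac{\nu^2+a^2}{\nu^2-\Om^2}-1.
\end{equation}
They show that, in the upper half-plane, the imaginary part of $(\Om^2+a^2)\cM$ is a positive multiple of $\im(\Om^2)$. On the real axis it equals $\im\chi$, which vanishes only at $\Om=0$. Any pole with $\im\Om\ge0$ therefore lies on the imaginary axis. The same identity shows that $(\Om^2+a^2)\cM$ decreases strictly along that axis, from $a^2\cM(0)$ at $\Om=0$ to $-\infty$. Hence there is exactly one growing solution when $K<K_c$, a pole at the origin when $K=K_c$, and no pole when $K>K_c$, where
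\begin{equation}
K_c=a^2\,(M+\cE+TC).
\label{Kc}
\end{equation}
The particle approaches a stationary state if and only if $K>K_c$.

In that state the spectrum of $\xi$ is, by (\ref{fdt}) and $\im G=|G|^2\,\im\chi$,
\begin{equation}
S_\xi(\Om)=|G|^2S_\cN=2[n(\Om)+1]\,\im G(\Om),
\label{Sxi}
\end{equation}
which is the spectrum of thermal equilibrium at temperature $T$. We integrate it using $\coth(\Om/2T)=2T\sum_l\Om/(\Om^2+l^2a^2)$ and the dispersion relation $G(ip)=(2/\pi)\int_0^\infty d\Om\,\Om\,\im G/(\Om^2+p^2)$:
\begin{equation}
\la\xi^2\ra=\frac1\pi\int_0^\infty d\Om\,\coth\frac{\Om}{2T}\,\im G
=T\sum_{l=-\infty}^\infty\frac1{K+(l^2-1)a^2\cM(i|l|a)}.
\end{equation}
The denominator is $K-K_c$ for $l=0$ and exceeds $l^2a^2M_\infty$ otherwise. Therefore
\begin{equation}
T\le(K-K_c)\la\xi^2\ra\le T\Big[1+\frac{\pi^2}{3}\,\frac{K-K_c}{a^2M_\infty}\Big].
\end{equation}
This is equipartition of the potential energy, with an explicit bound on the quantum correction.

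For the kinetic energy, put $K=M(a^2+\Om_t^2)$ and let $M\to\infty$ at fixed $\Om_t>0$. Then $MG\to1/(\Om_t^2-\Om^2)$ throughout the upper half-plane. The positive measure $M\Om\,\im G\,d\Om$ on $\Om>0$ therefore tends to a weight $\pi/2$ at $\Om_t$. For the velocity measured with any fixed bandwidth greater than $\Om_t$, Eq.~(\ref{Sxi}) gives
\begin{equation}
\frac12M\la\dot\xi^2\ra\to\frac{\Om_t}4\coth\frac{\Om_t}{2T}.
\end{equation}
This reduces to $T/2$ for $\Om_t\ll T$, that is, for a trap slightly stiffer than the threshold.

\section{Decoherence at Finite Separation}\label{sec:decoh}

Momentum diffusion implies that a superposition of two positions a small distance $\Delta$ apart decoheres at the rate $D\Delta^2$. We now calculate the rate for any $\Delta$, without using the force equation (\ref{eom}).

Introduce Rindler coordinates by $t=a^{-1}e^{a\zeta}\sinh a\eta$ and $y=a^{-1}e^{a\zeta}\cosh a\eta$. Let the particle be held for a long time $\eta_0$ in a superposition of $\zeta_1$ and $\zeta_2$, with $\Delta=|\zeta_1-\zeta_2|$. On branch $j$ we have $d\tau=r_jd\eta$, where $r_j=e^{a\zeta_j}$. The coherence is multiplied by the overlap $\mathcal O$ of the two final states of the oscillator and field, and we define $\Gamma=-\lim_{\eta_0\to\infty}\eta_0^{-1}\ln|\mathcal O|$.

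In these coordinates $\varphi_0$ is a free 2D field at temperature $T$. Its cross spectrum between the two positions is $(n+1)h/\om$, with $h=\cos\om\Delta$. Integrating out the field by the method of Feynman and Vernon \cite{fv} leaves a Gaussian integral over the oscillator histories $Q_1$ and $Q_2$. Its weight is $\exp[-\int_0^\infty(d\om/2\pi)\sum_{jk}Q_j^*B_{jk}Q_k]$, with
\begin{equation}
B=\begin{pmatrix} iX_1+(2n+1)Y & -2nYh\\ -2(n+1)Yh & -iX_2+(2n+1)Y\end{pmatrix},\qquad
X_j=r_j\om_0^2-\frac{\om^2}{r_j},\qquad Y=2\beta\om.
\label{B}
\end{equation}
The terms in $X_j$ are the oscillator actions on the two branches, and those in $Y$ are the field spectra multiplied by $4\beta\om^2$. Writing $s_j=(X_j+iY)/(X_j-iY)=s(\om/r_j)$, we have
\begin{equation}
\det B=(X_1-iY)(X_2+iY)\,Z,\qquad
Z=1+n(1-s_1s_2^*)+n(n+1)(1-h^2)(1-s_1)(1-s_2^*).
\end{equation}
The determinant never vanishes, since it is real only when $X_1=X_2$, and it is then positive.

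The part of $\ln\mathcal O$ proportional to $\eta_0$ comes from the $\eta_0\,d\om/2\pi$ Fourier components in each interval $d\om$, each of which contributes a factor $1/\det B$. The measure supplies one normalization factor per branch. Its modulus is fixed by requiring $\mathcal O=1$ for identical branches, for which $\det B=X_j^2+Y^2$. These factors cancel $|X_1-iY||X_2+iY|$, leaving
\begin{equation}
\Gamma=\int_0^\infty\frac{d\om}{2\pi}\,
\ln\Big|1+n(1-s_1s_2^*)+n(n+1)(1-h^2)(1-s_1)(1-s_2^*)\Big|.
\label{Gamma}
\end{equation}
This is a bosonic counterpart of the determinant formula of Levitov and Lesovik \cite{ll}. It holds for any coupling and any separation.

For $\zeta_{1,2}=\pm\Delta/2$ with $\Delta$ small, $s_1s_2^*=e^{i\psi}$ with $\psi\simeq-2a\om\delta'\Delta$. Since $|1+n(1-e^{i\psi})|^2=1+4n(n+1)\sin^2(\psi/2)$,
\begin{equation}
\ln|Z|\simeq\om^2n(n+1)\,[4\sin^2\delta+2a^2\delta'^2]\,\Delta^2,\qquad \Gamma\simeq(D_R+D_E)\Delta^2.
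\end{equation}
This confirms (\ref{DR}) and (\ref{DE}). It also shows that the fluctuating weight is the mechanical counterpart of the time-dilation decoherence of Refs.~\cite{jak,pik}. For a narrow resonance the quadratic law requires $a\om_0\Delta\ll\beta$, so that the resonances on the two branches overlap.

The calculation extends to four dimensions for the monopole coupling $\sqrt{8\pi\beta}\int d\tau\,Q\varphi$, which gives the same damped oscillator after a frequency renormalization \cite{lh}. (Reference \cite{jak} uses a coupling to $\dot Q$.) For worldlines with transverse separation $\ell$, define $\Delta$ by $\cosh a\Delta=(r_1^2+r_2^2+a^2\ell^2)/2r_1r_2$. The vacuum correlation function, multiplied by the factor $r_1r_2$ from the two proper times, is $a^2/\{8\pi^2[\cosh a\Delta-\cosh a(\eta-i0)]\}$. Its Fourier transform is $\om(n+1)h/2\pi$, with
\begin{equation}
h=\frac{a\sin\om\Delta}{\om\sinh a\Delta}.
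\end{equation}
Multiplication by $8\pi\beta$ reproduces the matrix (\ref{B}), so (\ref{Gamma}) holds with this $h$.

\section{Summary}\label{sec:summary}

For prescribed motion in the 2D scalar QED model we have obtained the mean force on an arbitrary worldline, Eqs.~(\ref{mean})--(\ref{meanE}), and the response and noise for hyperbolic motion, Eqs.~(\ref{chi}) and (\ref{SN}). These results are exact in the coupling, as is the long-time decoherence rate (\ref{Gamma}). The fluctuation-dissipation relation proposed in Ref.~\cite{sm} holds at every frequency. However, the weight of the internal energy makes the friction and diffusion coefficients more than three times those of a particle in blackbody radiation at the same temperature.

Our conclusions about the motion of the center of mass rest in addition on the linear Langevin equation for a heavy particle; we have not treated recoil beyond that order. Under a constant force the proper acceleration has stationary fluctuations, while the rapidity diffuses according to (\ref{rap}). The center of mass comes to equilibrium at the Davies-Unruh temperature precisely when it is confined with a stiffness greater than (\ref{Kc}).

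\appendix
\section*{Appendix A. Analytic properties of $\cM(\Om)$}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Put $\theta=a\tau+\theta_1$ in (\ref{W}). With $\sigma=\tau-\tau'$, the first-order change in $W_\pm$ is
\begin{equation}
W_{1\pm}=\mp\frac{a^2}{16\pi\sinh^2(a\sigma/2)}
\left[\theta_1(\tau)+\theta_1(\tau')-2\,\frac{\int_{\tau'}^\tau du\,e^{\pm au}\theta_1(u)}{\int_{\tau'}^\tau du\,e^{\pm au}}\right].
\end{equation}
Expand $\theta_1$ about the midpoint $u_0$ of the interval. The constant term cancels from the bracket. The linear term contributes at most $a\sigma^2|A_1(u_0)|/6$, because the weighted mean of $u-u_0$ has modulus at most $a\sigma^2/12$. The Taylor remainder contributes at most $\frac12\sigma^2\sup|\dot A_1|$. The prefactor is at most $1/4\pi\sigma^2$ in modulus, so for $A_1=e^{-i\Om\tau}$,
\begin{equation}
|W_{1\pm}|\le\frac1{8\pi}\Big(\frac a3+|\Om|\Big)\sup_u|e^{-i\Om u}|,
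\label{Wbound}
\end{equation}
where $u$ ranges between $\tau'$ and $\tau$. Moreover $W_{1\pm}$ is an entire function of $\Om$, since we may take $\theta_1(u)=\int_0^ue^{-i\Om u'}du'$.

We obtain $\cM(\Om)$ by inserting $W_{1\pm}$ in (\ref{mean})--(\ref{meanE}) at $\tau=0$. Only times $u\le0$ occur, and $g$ and $\dot g$ decay as $e^{-\kappa\sigma}$. By (\ref{Wbound}) the integrals converge locally uniformly for $\im\Om>-\kappa$, so $\cM$ is analytic there. For $\im\Om\ge0$ the same bound gives $\cM=O(a+|\Om|)$.

Next let $\Om\to+\infty$ along the real axis. The second term of (\ref{chi}) is $O(\Om)$, since $|1-s(\om_1)s(\om_2)|\le2$ and $\int d\om_1\,\rho=O(\Om^3)$. Using $1-s=-4i\beta\om/d(\om)$, we can write the first term as
\begin{equation}
\frac{2\beta}\pi\int_{-\infty}^\infty d\om\,\frac{\om^2}{d(\om)}\,(\Om-\om)\,[n(\om)+n(\Om-\om)+1].
\end{equation}
Replacing the last factor by 1 for $0<\om<\Om$ and by 0 elsewhere introduces an error $O(\Om)$. Since $\om^2/d(\om)=-1+O(1/\om)$ at large $\om$, the result is $-\beta\Om^2/\pi+O(\Om\ln\Om)$. With $\chi(-\Om)=\chi^*(\Om)$ this gives $\cM-M_\infty=O(\ln|\Om|/|\Om|)$ at both ends of the real axis.

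The function $(\Om+ia)^{1/2}(\cM-M_\infty)$ is thus bounded on the real axis and polynomially bounded above it. By the Phragm\'en--Lindel\"of theorem it is bounded in the upper half-plane. Cauchy's formula therefore applies to $\cM-M_\infty$ with no contribution from infinity, and it gives (\ref{KK}).

\section*{Appendix B. Derivation of the bound on $D$}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Let $x=\om/2T=\pi\om/a$, $p(x)=x^2/\sinh^2x$ and $\delta_x=d\delta/dx$. Then $\om^2n(n+1)=T^2p(x)$, and (\ref{DR}) and (\ref{DE}) become
\begin{equation}
D_R=\frac{4T^3}\pi\int_0^\infty dx\,p\,\sin^2\delta,\qquad D_E=2\pi T^3\int_0^\infty dx\,p\,\delta_x^2.
\label{Dx}
\end{equation}
We compare them by an inequality of Hardy type. With $b(x)=\frac12\coth(x/2)$, integration by parts gives
\begin{equation}
0\le\int_0^\infty dx\,p\,(\delta_x-b\delta)^2
=\int_0^\infty dx\,p\,\delta_x^2+\int_0^\infty dx\,p\,\delta^2\Big(b_x+b^2+\frac{p_x}pb\Big).
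\label{hardy}
\end{equation}
The boundary term $pb\delta^2$ vanishes at both ends, because $\delta=O(x)$ at the origin and $\delta$ is bounded. Now $b_x+b^2=1/4$, and
\begin{equation}
-\frac{p_x}p\,b=\frac{x\cosh x-\sinh x}{x(\cosh x-1)}\ge\frac23.
\end{equation}
The last inequality is equivalent to
\begin{equation}
x\cosh x+2x-3\sinh x=\sum_{k\ge1}\frac{(2k-2)\,x^{2k+1}}{(2k+1)!}\ge0.
\end{equation}
The last factor in (\ref{hardy}) is therefore at most $\frac14-\frac23=-\frac5{12}$, and
\begin{equation}
\int_0^\infty dx\,p\,\delta_x^2\ \ge\ \frac5{12}\int_0^\infty dx\,p\,\delta^2\ \ge\ \frac5{12}\int_0^\infty dx\,p\,\sin^2\delta.
\end{equation}
By (\ref{Dx}) this is $D_E\ge(5\pi^2/24)D_R$, which proves (\ref{bound}).

\end{document}
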